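# Counting twice: a short proof of the Cela–Doan pseudocycle theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cela and Doan proved that, on a positive symplectic manifold and in high degree, the simple $J$-holomorphic maps from a fixed generic marked curve form a pseudocycle. We give a short proof. Each boundary value of the evaluation map is described in two ways, and a weighted average of the two parameter counts is smaller than the expected dimension. The proof applies to every marked curve, includes dimension four, and gives the optimal slope in the numerical hypothesis of the boundary estimate.

## 1. Introduction

### Setting

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2r$. Assume that it is *positive*: $c_1(B)>0$ for every $B\in H_2(X;\mathbb Z)$ with $\omega(B)>0$. In particular, every nonconstant pseudo-holomorphic curve $u$ has Chern number $c_1(u)\ge1$.

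Let $\mathcal J=\mathcal J^\ell$ be the space of $\omega$-compatible almost complex structures of class $C^\ell$, where $3\le\ell\le\infty$. *Generic* means belonging to a residual set. For finite $\ell$, moduli spaces and maps on them are understood to be of class $C^m$, where $m=\lfloor(\ell-1)/2\rfloor$.

Fix a closed connected Riemann surface $C$ of genus $g$ with distinct points $\mathbf p=(p_1,\dots,p_n)$, where $2g-2+n>0$. Fix $A\in H_2(X;\mathbb Z)$ and put
$$N=c_1(A)+r(1-g),\qquad k=rn-N .$$
Let $\mathcal M^*_J$ be the space of simple $J$-holomorphic maps $C\to X$ in class $A$, and let $\mathrm{ev}:\mathcal M_J^*\to X^n$ be evaluation at $\mathbf p$. The expected dimension of $\mathcal M_J^*$ is $2N$, and the expected codimension of $\mathrm{ev}$ is $2k$.

A *stable map over $(C,\mathbf p)$* is a stable map whose domain stabilizes to $(C,\mathbf p)$. It consists of a main component $u_0:C\to X$ and finitely many trees of spheres, attached at distinct points of $C$. Each tree contains a nonconstant sphere. The $i$-th marked point is either $p_i$ or lies on a tree attached at $p_i$.

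Call a $J$-holomorphic stable map over $(C,\mathbf p)$ in class $A$ *degenerate* if it has a tree or if $u_0$ is not simple. Let $Z_J\subset X^n$ be the set of evaluations of degenerate maps, and put
$$Z=\{(J,x):x\in Z_J\}\subset\mathcal J\times X^n .$$

We use the following standard terms.

- A subset of $X^n$ has *dimension at most $s$* if it is covered by the images of countably many manifolds of real dimension at most $s$.
- A map $f:V\to X^n$ from an oriented $s$-manifold is a *pseudocycle* if its limit set has dimension at most $s-2$. The limit set consists of the limits of $f$ along sequences that leave every compact subset of $V$.
- A subset of a Banach manifold has *codimension at least $s$* if it lies in the image of a Fredholm map of index at most $-s$ from a second countable Banach manifold.

### Previous results

Ruan and Tian [RT] defined fixed-domain Gromov–Witten invariants using the perturbed equation $\bar\partial_Ju=\nu$, and asked whether one can take $\nu=0$. In algebraic geometry, Lian and Pandharipande [LP] speculated that these invariants, with point constraints, are enumerative for Fano varieties in high degree. They proved this for homogeneous spaces and low-degree hypersurfaces. Beheshti, Lehmann, Lian, Riedl, Starr and Tanimoto [B+] found counterexamples to the general statement.

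Cela and Doan [CD] proved the symplectic version. They assume that $r\ge3$, that $(C,\mathbf p)$ is generic, that $c_1(A)\ge c(r,g)$, and that
$$k\le\tfrac{r-1-\rho}{5}\,n\qquad\text{for a fixed }\rho>0 .$$
Their two main theorems say that $Z$ has codimension at least $2k+2$, and that $\mathrm{ev}$ is a pseudocycle for generic $J$. They also ask whether their bound on $k$ is sharp. I know of no other proof of these theorems.

### The result

**Theorem.** *Let $(X,\omega)$ be closed and positive, of dimension $2r\ge4$, and let $(C,\mathbf p)$ be any marked curve as above. Suppose that*
$$N\ \ge\ \tfrac{r+1}{2}\,n+K,\qquad\text{where } K=r(r-1)g+3r. \tag{$*$}$$
*Equivalently, suppose that $k\le\frac{r-1}{2}n-K$. Then:*

*(a) For finite $\ell$, the set $Z$ has codimension at least $2k+2$ in $\mathcal J\times X^n$.*

*(b) For generic $J\in\mathcal J$, the set $Z_J$ has dimension at most $2N-2$, and $\mathrm{ev}:\mathcal M_J^*\to X^n$ is a pseudocycle of dimension $2N$.*

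This contains both main theorems of [CD]. Indeed, suppose $k\le\delta n$ with $\delta<\frac{r-1}2$. Then $N\ge(r-\delta)n$, so
$$N-\tfrac{r+1}2\,n\ \ge\ \frac{r-1-2\delta}{2(r-\delta)}\,N .$$
Thus $(*)$ holds once $c_1(A)$ is large in terms of $r$, $g$ and $\delta$. For $\delta=\frac{r-1}5$ the fraction is at least $\frac16$, and $c(r,g)=6r^2g+17r$ suffices.

### What is new

The proof in [CD] introduces augmented dual graphs and a three-part simplification process for weighted stable maps, and then argues by induction on graphs. Its base cases use Hurwitz spaces, non-transverse fibre products, several numerical regimes, and transversality for nodal maps modelled on arbitrary graphs.

We use none of these. We join each marked point to the main component by a shortest chain of spheres, and count parameters twice. For a certain integer $a$, the first count contains the term $-a$ and the second contains $+(r-1)a$. A weighted average eliminates $a$ and proves the theorem. Curves are introduced one at a time, so the equations are triangular and transversality reduces to the case of a single simple curve.

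The statement is also stronger. The marked curve is arbitrary, $r=2$ is allowed, and the slope $\frac{r-1}5$ becomes $\frac{r-1}2$. Section 4.2 shows that this slope is optimal for the estimate on $Z_J$.

Passing to underlying simple curves and retaining only a tree of incidences is a standard idea; see [RT] and [MS, §6.1]. Weighing the number of rational tails against the excess dimension of the main component appears in [LP]. The division into simple, multiply covered and constant main components is the one in [CD]. No result of [CD] or [LP] is used.

## 2. Preliminaries

Besides elliptic regularity, unique continuation and the Sard–Smale theorem [S], we use the following standard facts. A *curve* has a closed connected smooth domain.

**(F1)** [MS, §2.5] A nonconstant $J$-holomorphic curve factors as $v\circ\phi$, with $v$ simple and $\phi$ holomorphic. The *injective points* of a simple curve $v$, where $dv(z)\ne0$ and $v^{-1}(v(z))=\{z\}$, form an open dense set. Two simple curves with the same image differ by a reparametrization. If finitely many simple curves have pairwise distinct images, each has an injective point whose image lies on none of the others.

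**(F2)** [MS, §3.1] The linearized Cauchy–Riemann operator $D_v$ at $v:\Sigma\to X$ is Fredholm of real index $2c_1(v)+2r(1-g_\Sigma)$. If $D_u$ is onto for all $u\in\mathcal M_J^*$, then $\mathcal M_J^*$ is a canonically oriented $2N$-manifold.

**(F3)** (Gromov compactness; see [RT], and [IS] for nonsmooth $J$.) A sequence of $J$-holomorphic maps $C\to X$ in class $A$ has a subsequence converging to a stable map over $(C,\mathbf p)$, and the evaluations converge. If the limit has no tree, the maps converge in $C^1$. The same holds for solutions of $\bar\partial_{J_j}u=\nu_j$ when $(J_j,\nu_j)\to(J,0)$ smoothly.

### 2.1. Counting parameters

Fix a finite atlas of $X$. Let $\mathcal H$ be the countable family of codimension-two submanifolds obtained by setting two coordinates of a chart equal to rational numbers.

Every nonconstant holomorphic sphere $w:\mathbb P^1\to X$ is immersed at some point of $\mathbb C^*$. There, two of its coordinates form a local diffeomorphism to $\mathbb R^2$. So after a rescaling $z\mapsto\lambda z$ we may assume that $w(1)\in H$ for some $H\in\mathcal H$. This normalization takes the place of dividing by reparametrizations.

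A **recipe** is a finite sequence of steps from the table below. Each step introduces an unknown, may make some points of $X$ *known*, and has a *cost*.

| Step | Unknown and conditions | New known points | Cost |
|---|---|---|---|
| Point | $x\in X$ | $x$ | $r$ |
| Curve | $v:\Sigma\to X$ | none | $c_1(v)+r(1-g_\Sigma)$ |
| Free sphere | $w:\mathbb P^1\to X$ with $w(1)\in H$ | $w(\infty)$ | $c_1(w)+r-1$ |
| Attached sphere | $w:\mathbb P^1\to X$ with $w(1)\in H$ and $w(0)$ equal to a known point | $w(\infty)$ | $c_1(w)-1$ |
| Slide | $\theta\in P$ | $v(q_1(\theta)),v(q_2(\theta)),\dots$ | $\dim_{\mathbb C}P$ |

In a slide, $v:\Sigma\to X$ is any curve or sphere introduced earlier, $P$ is a complex manifold, and the $q_j:P\to\Sigma$ are finitely many holomorphic maps. Taking $P=\Sigma$ shows that *any point on an earlier curve can be made known at cost 1*.

The recipe specifies the surfaces $\Sigma$, the homology classes, the data $H,P,q_j$, and the earlier curve or point to which each step refers. It ends by naming $n$ known points as its *output*. Its cost is the sum of the costs of its steps.

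A *solution* consists of $J\in\mathcal J$ and values of the unknowns satisfying the conditions, such that the curves (spheres included) are $J$-holomorphic, simple, and have pairwise distinct images. Known points are allowed to coincide.

**Lemma 1.** *Consider a recipe of cost $D$. For finite $\ell$, its solutions form a second countable Banach manifold $W$, the output map is $C^m$, and $W\to\mathcal J$ is Fredholm of index $2D$. For every $\ell$ and generic $J$, the fibre $W_J$ is cut out transversally, and so is a manifold of dimension $2D$.*

*Proof.* First let $\ell<\infty$. Let the curves range over maps of Sobolev class $W^{m+1,4}$. Restrict to the open set where each curve has an injective point whose image lies on no other curve. By (F1), for holomorphic curves this says exactly that they are simple with distinct images. The Cauchy–Riemann equations are $C^m$ [MS, §3.2]. The known points are $C^m$ functions of the unknowns, since $W^{m+1,4}\subset C^m$.

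*Index.* The equations of a step involve only $J$, its own unknown, and earlier unknowns. At fixed $J$ the linearization is therefore block triangular. The conditions on $w(1)$ and $w(0)$ have real codimensions $2$ and $2r$. So by (F2) each diagonal block has index twice the cost of its step, and the total index is $2D$.

*Surjectivity.* For each curve $v$ of a solution, choose an open set $U_v\subset X$ that meets its image and no other curve. A variation $Y$ of $J$ supported in $U_v$ affects only the equation $\bar\partial_Jv=0$. Adding these variations to the block of $v$ preserves triangularity. It thus suffices to show that, for a finite set $F\subset\Sigma$, the map
$$(\xi,Y)\longmapsto\big(D_v\xi+\tfrac12Y(v)\circ dv\circ j_\Sigma,\ \ \xi|_F\big),\qquad \operatorname{supp}Y\subset U_v,$$
is onto.

This is the usual argument of [MS, Proposition 3.2.1]. By elliptic regularity we may take $\xi\in W^{1,4}$. The image is closed, so let $(\eta,\lambda)$ annihilate it, with $\eta\in L^{4/3}$. Testing against $\xi$ supported away from $F$ gives $D_v^*\eta=0$ on $\Sigma\setminus F$, so $\eta$ is continuous there. Testing against $Y$ supported near the image of an injective point shows that $\eta$ vanishes at all injective points in $v^{-1}(U_v)\setminus F$. Unique continuation on the connected surface $\Sigma\setminus F$ gives $\eta=0$. Then $\lambda=0$, since $\xi|_F$ is arbitrary.

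The implicit function theorem now gives the assertions about $W$.

*Generic fibres* (Taubes's argument). The structures $J$ whose fibre is not cut out transversally are the critical values of $W\to\mathcal J$. This condition does not depend on $\ell$. Fredholm maps are locally proper and $W$ is second countable, so these values form a countable union of closed sets $Q_j\subset\mathcal J^3$. For large finite $\ell$, Sard–Smale shows that the open set $\mathcal J^\ell\setminus Q_j$ is dense in $\mathcal J^\ell$. Smooth structures are dense in every $\mathcal J^\ell$, so $\mathcal J^\infty\setminus Q_j$ is dense in every $C^\ell$ topology. Hence $\mathcal J^\ell\setminus Q_j$ is open and dense for all $3\le\ell\le\infty$. ∎

### 2.2. Covers with fixed domain

**Lemma 2.** *There is a countable list of triples $(\Sigma,P,q)$, with $\Sigma$ a Riemann surface, $P$ a complex manifold and $q:P\to\Sigma^n$ holomorphic, that has the following property. Let $\phi$ be a holomorphic map of degree $d\ge1$ from $C$ onto a Riemann surface. Then for some triple in the list, and some identification of the target with $\Sigma$,*
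$$\phi(\mathbf p)\in q(P),\qquad \dim_{\mathbb C}P\le\min(n,2d+1),\qquad \dim P=0\ \text{ if }d=1 .$$

*Proof.* For $d=1$, take $\Sigma=C$ and $P=\{\mathbf p\}$.

Suppose the target is $\mathbb P^1$. The maps $C\to\mathbb P^1$ of degree $d$ form an algebraic variety. Its dimension is at most $2d+1$, since a meromorphic function is determined up to a scalar by its $d$ zeros and $d$ poles. Put its finitely many smooth strata on the list, with $q(\phi)=\phi(\mathbf p)$. Also put $P=(\mathbb P^1)^n$ on the list, with $q$ the identity, for use when $n<2d+1$.

For targets of positive genus, we show that there are only countably many $\phi$ up to isomorphism of the target. We can then take $P$ to be a point. By Abel's theorem, the target $\Sigma$ embeds in its Jacobian. Hence $\phi(z)=\phi(z')$ if and only if $\int_z^{z'}\alpha\in\mathbb Z$ for every harmonic form $\alpha$ whose class lies in the subgroup $\phi^*H^1(\Sigma;\mathbb Z)\subset H^1(C;\mathbb Z)$. This subgroup therefore determines the fibres of $\phi$, and so determines $\phi$ up to isomorphism. Finally, $\mathbb Z^{2g}$ has only countably many subgroups. ∎

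From now on, the surfaces in a recipe are $\mathbb P^1$ or those of Lemma 2. Each slide either comes from Lemma 2 or chooses one point on a curve. There are then only **countably many recipes**.

## 3. Proof of the Theorem

**Proposition.** *Assume $(*)$. For every $(J,x)\in Z$, some recipe of cost at most $N-1$ has a solution over $J$ with output $x$.*

*Proof.* Let $x=(x_1,\dots,x_n)$ be the evaluation of a degenerate map with main component $u_0$. Put $y_i=u_0(p_i)$.

**The main component.** If $u_0$ is nonconstant, write $u_0=v\circ\phi$, where $v:\Sigma\to X$ is simple and $(\Sigma,P,q)$ is given by Lemma 2. Put $d=\deg\phi$ and $b=c_1(v)\ge1$, so that $c_1(u_0)=db$. Introducing $v$ costs
$$\mu=b+r(1-g_\Sigma).$$
One slide then makes all the $y_i$ known, at cost $\tau=\dim_{\mathbb C}P$.

If $u_0$ is constant, we introduce its value as a point instead, and put $\mu=r$ and $\tau=0$.

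In both cases define the *excess*
$$e=\mu+\tau-c_1(u_0)-r(1-g).$$

**The chains.** For each $i$, choose a shortest sequence $y_i=z_0,z_1,\dots,z_t=x_i$ in which each consecutive pair lies on the image of a nonconstant sphere of the tree at $p_i$. If $x_i=y_i$, then $t=0$. By minimality, consecutive points are distinct and the $t$ images are distinct. Parametrize these images by simple spheres $w_1,\dots,w_t$ with
$$w_j(0)=z_{j-1},\qquad w_j(\infty)=z_j,\qquad w_j(1)\in H_j\in\mathcal H .$$
Put $\beta_i=\sum_jc_1(w_j)$. Positivity gives
$$\sum_i\beta_i\le c_1(A)-c_1(u_0).$$

Order the indices so that $\beta_i$ is nondecreasing. Call $i$ **idle** if either

- $\beta_i=0$, or
- $\beta_i=1$, and its single sphere has the same image as $u_0$ or as the sphere of an earlier index.

Call the other indices **active**, and let $a$ be their number.

**First recipe: follow the chains.** Make all the $y_i$ known, at cost $\mu+\tau$. Then treat the indices in order, skipping those with $\beta_i=0$. Call a sphere of the $i$-th chain *old* if its image is that of a curve already introduced.

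- If no sphere is old, attach $w_1,\dots,w_t$ in turn, starting from $y_i$. The cost is $\beta_i-t\le\beta_i-1$.
- Otherwise let $w_s$ be the last old sphere. Make $z_s$ known as a point on an earlier curve, and then attach $w_{s+1},\dots,w_t$. The cost is
$$1+\sum_{j>s}\big(c_1(w_j)-1\big).$$
If $s<t$, this is at most $\beta_i-1$. If $s=t$, it equals $1$, which is at most $\beta_i-1$ unless $\beta_i=1$. In that last case $i$ is idle.

So $x_i$ becomes known at cost at most $\beta_i$, and at most $\beta_i-1$ if $i$ is active. All the curves introduced have distinct images. The total cost satisfies
$$D_1\ \le\ \mu+\tau+\sum_i\beta_i-a\ \le\ N+e-a. \tag{1}$$

**Second recipe: forget the attachments.** Introduce only $v$, or the constant value of $u_0$, at cost $\mu$. Again treat the indices in order.

- If $i$ is active and $\beta_i=1$, introduce its sphere as a free sphere. Its image is new, and $x_i$ becomes known at cost $r$.
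- If $\beta_i\ge2$, introduce $x_i$ as a point, at cost $r$.
- If $i$ is idle, then $x_i$ lies on a curve already introduced, or is the constant value of $u_0$. It becomes known at cost at most $1$.

The total cost satisfies
$$D_2\ \le\ \mu+n+(r-1)a. \tag{2}$$

It remains to show that $\min(D_1,D_2)<N$.

**Case 1: $u_0$ is simple and $b\ge2$.** Here $e=0$, so (1) gives $D_1<N$ if $a\ge1$.

Suppose $a=0$. By (F1), no sphere of Chern number $1$ has the same image as $u_0$. The first index with $\beta_i>0$ would therefore be active, so all the $\beta_i$ vanish. Hence $D_1=c_1(u_0)+r(1-g)$. This is less than $N$, because the map is degenerate and so contains a nonconstant sphere.

**Case 2: $u_0$ is constant, or $d\ge2$, or $b=1$.** Eliminating $a$ from (1) and (2) gives
$$(r-1)D_1+D_2\ \le\ (r-1)N+\big[(r-1)e+\mu+n\big]. \tag{3}$$
Put $E=\frac{n+3}2+rg$. We claim that
$$(r-1)e+\mu\ \le\ (r-1)E+r+1. \tag{4}$$
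If $u_0$ is constant, then $e=rg$ and $\mu=r$, so (4) holds. Otherwise $\mu\le b+r$ and $\tau\le\min(n,2d+1)\le\frac{n+2d+1}2$. Therefore
$$e\ \le\ b+\tfrac{n+2d+1}2-db+rg\ =\ E-(d-1)(b-1)\ \le\ E-(b-1).$$
Together with $\mu\le r+1+(b-1)$ and $r\ge2$, this gives (4).

By (4) and $(*)$, the bracket in (3) is at most
$$\tfrac{r+1}2\,n+r(r-1)g+\tfrac{5r-1}2\ <\ N .$$
So $(r-1)D_1+D_2<rN$, and $\min(D_1,D_2)<N$. ∎

*Proof of the Theorem.* Consider the countably many recipes of cost $D\le N-1$. By the Proposition, the images of the maps $W\to\mathcal J\times X^n$ cover $Z$. By Lemma 1, these maps are Fredholm of index
$$2D-2rn\le-2k-2 .$$
Their disjoint union proves (a).

For generic $J$, Lemma 1 applies to all these recipes at once, so $Z_J$ has dimension at most $2N-2$. It also applies to the recipe whose only curve is a map $C\to X$ in class $A$. So $\mathcal M_J^*$ is an oriented $2N$-manifold by (F2).

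By (F3), a sequence leaving every compact subset of $\mathcal M_J^*$ has a subsequence converging to a degenerate map. The limit set of $\mathrm{ev}$ is therefore contained in $Z_J$. This proves (b). ∎

## 4. Complements

Nothing in this section is needed for the Theorem.

### 4.1. The count is the Gromov–Witten invariant

Let $J$ be smooth and as in (b). Let $f:V\to X^n$ be a pseudocycle of dimension $2k$ in general position. This means that $f$, and the maps covering its limit set $\Omega_f$, are transverse to $\mathrm{ev}$ and to the maps covering $Z_J$. Composing $f$ with a generic diffeomorphism near the identity achieves this [MS, §6.5].

**Corollary.** *Under $(*)$, the set $\{(u,z)\in\mathcal M_J^*\times V:\mathrm{ev}(u)=f(z)\}$ is finite. Its signed count is the Ruan–Tian fixed-domain invariant with constraint $[f]$.*

*Proof.* For dimension reasons, $Z_J$ misses $f(V)\cup\Omega_f$, and $\mathrm{ev}(\mathcal M_J^*)$ misses $\Omega_f$. By (F3) the set is compact. It is cut out transversally and has dimension zero, so it is finite.

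Choose generic $(J_j,\nu_j)\to(J,0)$, and diffeomorphisms $\psi_j\to\mathrm{id}$ that put $f$ in general position for the $j$-th perturbed problem. By definition, the invariant is the signed count of solutions of
$$\bar\partial_{J_j}u=\nu_j,\qquad\mathrm{ev}(u)=\psi_j(f(z)).$$
By (F3) and the same disjointness, every sequence of such solutions with $j\to\infty$ has a subsequence converging to an unperturbed solution. For large $j$, the implicit function theorem gives exactly one perturbed solution near each unperturbed one, with the same sign. ∎

### 4.2. The slope is optimal for the boundary estimate

Fix $r\ge2$ and $d\ge2$. We give an example with
$$g=0,\qquad n=2d+1,\qquad N=\tfrac{r+1}2(n-1),$$
in which $Z_J$ contains a $2N$-dimensional submanifold for all $J$ in a nonempty open set. The marked curve is arbitrary.

Let $(X,J_0)$ be the blow-up of $\mathbb P^r$ along a linear subspace $\Lambda\cong\mathbb P^{r-2}$. It is Fano, and we take a Kähler form in the class $c_1(X)$. It is a $\mathbb P^{r-1}$-bundle over $\mathbb P^1$, and the curves $F_z=\{z\}\times\mathbb P^1$ in the exceptional divisor $\Lambda\times\mathbb P^1$ are sections. Let $L$ be a line in a fibre. Then
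$$TX|_{F_z}=\mathcal O(2)\oplus\mathcal O^{r-2}\oplus\mathcal O(-1),\qquad TX|_L=\mathcal O(2)\oplus\mathcal O(1)^{r-2}\oplus\mathcal O .$$
Take $A=d[F_z]+(d-1)[L]$, so that $N=(r+1)d$.

Consider configurations made of a curve $F_z$, points $y_1,\dots,y_n\in F_z$, and, for each $i<d$, a line $L_i$ through $y_i$ with a further point $x_i\in L_i$. For $i\ge d$ put $x_i=y_i$.

Require that $(y_i)=\phi(\mathbf p)$ for some $\phi:\mathbb P^1\to F_z$ of degree $d$. This is a nonempty open condition. Indeed, $\phi\mapsto\phi(\mathbf p)$ is a local isomorphism, because $\mathcal O(2d-n)=\mathcal O(-1)$ has no cohomology. Each such configuration defines a degenerate map in class $A$.

The outputs $(x_i)$ depend freely on $z\in\Lambda$, on $d+2$ points of $F_z$, and on $d-1$ points of $X$. They fill a set of complex dimension
$$(r-2)+(d+2)+r(d-1)=N .$$
So the output map has real rank $2N$ at some configuration.

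The configurations are cut out transversally, because $H^1(TX|_{F_z})=0$ and $H^1(TX|_L(-1))=0$. They therefore persist for all $J$ near $J_0$, as do the lower bound on the rank and the open condition on the $y_i$. This proves the claim.

Thus the estimate $\dim Z_J\le2N-2$ fails if the coefficient $\frac{r+1}2$ in $(*)$ is lowered, whatever constant replaces $K$. The example does not decide whether $\mathrm{ev}$ is a pseudocycle in a larger range, since these degenerate maps need not be limits of simple maps.

### 4.3. Letting the marked curve vary

In the Theorem the marked curve is chosen before $J$. The same proof gives (b) for a residual set of pairs $(J,(C,\mathbf p))$.

Lemma 1 and its proof are unchanged if $\mathcal J$ is replaced by $\mathcal J\times T$, where $T$ is a ball in Teichmüller space on which $\Sigma$ and $q$ depend smoothly. It therefore suffices that, outside a meagre set of marked curves, the triples of Lemma 2 can be taken from countably many such families.

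This is clear for $d=1$, for $P=(\mathbb P^1)^n$, and for isogenies of elliptic curves. If $g\ge2$, then by Riemann–Hurwitz the covers of degree $d\ge2$ of curves of genus $h\ge1$ depend on at most
$$2g-2-(2d-3)(h-1)<3g-3$$
parameters, so their domains can be discarded. For maps to $\mathbb P^1$, stratify the analytic space of triples $(C,\mathbf p,\phi)$ into manifolds, and discard the critical values of their projections to Teichmüller space. Near each remaining point the projection is a product, with fibre of dimension at most $2d+1$, as required.

## References

[B+] R. Beheshti, B. Lehmann, C. Lian, E. Riedl, J. Starr and S. Tanimoto, *On the asymptotic enumerativity property for Fano manifolds*, Forum Math. Sigma **12** (2024), e112.

[CD] A. Cela and A. Doan, *Pseudo-holomorphic curves with a fixed complex structure in positive symplectic manifolds*, arXiv:2505.13120 (2025).

[IS] S. Ivashkovich and V. Shevchishin, *Gromov compactness theorem for J-complex curves with boundary*, Int. Math. Res. Not. **2000**, no. 22, 1167–1206.

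[LP] C. Lian and R. Pandharipande, *Enumerativity of virtual Tevelev degrees*, Ann. Sc. Norm. Super. Pisa Cl. Sci. **26** (2025), 71–89.

[MS] D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS Colloquium Publications **52**, 2012.

[RT] Y. Ruan and G. Tian, *A mathematical theory of quantum cohomology*, J. Differential Geom. **42** (1995), 259–367.

[S] S. Smale, *An infinite dimensional version of Sard's theorem*, Amer. J. Math. **87** (1965), 861–866.
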